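\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\title{A Bochner--Leonard theorem for biorthogonal rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an analogue of the theorems of Bochner and Leonard for biorthogonal rational functions. We consider infinite sequences of rational functions with nested poles that satisfy a three-term recurrence in the degree and a three-term difference equation on a grid, both linear in the spectral parameter. The grid, the poles and the eigenvalues are arbitrary. No analytic or algebraic dependence on the indices is assumed. Under a regularity condition, the grid is eventually generated by a symmetric biquadratic curve. If this curve is smooth, the functions are, apart from finitely many terms, balanced very-well-poised elliptic hypergeometric series. For nonresonant parameters they agree in all large degrees, up to a common rational factor, with the functions of Spiridonov and Zhedanov. If the curve is singular, they are finite sums of ordinary or basic hypergeometric series. Thus the hierarchy defined by the two equations ends at the elliptic level.
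\end{abstract}
\maketitle
\tableofcontents

\section{Leonard's problem for rational functions}

In 1929, Bochner \cite{Bo} determined the polynomial sequences that are eigenfunctions of a second-order differential operator. Much later work asks which special functions are singled out by one equation in the variable and another in the degree. Krall \cite{Kr} allowed differential operators of any order. Castillo and Shapiro \cite{CS} have now shown that, for orthogonal polynomials, this produces only Darboux transforms of the classical families. Castillo \cite{Ca} has treated longer recurrences.

Changing the lattice, rather than the order, does produce new functions. In 1982, Leonard \cite{Le} characterized the $q$-Racah polynomials and their limits as the orthogonal polynomials whose duals are again orthogonal polynomials; see also \cite{BI,Te}. Gr\"unbaum and Haine \cite{GH} proved a $q$-version of Bochner's theorem. Vinet and Zhedanov \cite{VZ} showed that a second-order difference equation on an arbitrary grid leads only to the Askey--Wilson polynomials and their limits. These theorems explain why the Askey scheme has the top that it has.

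Above the Askey scheme lie the biorthogonal rational functions. Wilson \cite{Wi} and Rahman \cite{Ra} found families of type ${}_9F_8$ and ${}_{10}\phi_9$. Ismail and Masson \cite{IM} developed the theory of the corresponding recurrences, called $R_{II}$, and Zhedanov \cite{Zh} identified them with generalized eigenvalue problems for two tridiagonal matrices. After Frenkel and Turaev \cite{FT} had introduced elliptic hypergeometric series, Spiridonov and Zhedanov \cite{SZ1,SZ2} constructed a self-dual elliptic family of type ${}_{12}V_{11}$. Its degenerations were studied by van de Bult and Rains \cite{BR}.

This family is usually regarded as the top of the one-variable hierarchy, but it was found by a special ansatz. The closest converse known to us is in \cite{SZ3}, where elliptic grids are derived from the existence of a first-order lowering operator. We know of no converse that, like Leonard's, starts from the two recurrences alone.

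We prove such a converse. The elliptic curve, the theta functions, well-poisedness and balancing all appear as conclusions. The result has the following limits. Both equations have three terms, so it does not contain the theorem of \cite{CS}. The sequences are infinite. As in \cite{CS}, the conclusions hold beyond a fixed index, and an example shows that this is unavoidable. In the confluent cases we prove that the functions are hypergeometric, but we do not match them with the list in \cite{BR}.

From \cite{CS} we take the plan of first proving algebraic dependence on the index and then using local restrictions at poles. Newton expansions of dual systems go back to \cite{Le,Te}. The two-term action of elliptic difference operators on products of theta functions is a standard tool \cite{SZ3,Ro,Rains}. The main new step is the derivation of the curve in Section~\ref{sec:grid}.

\subsection{The classification problem}
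Let $(x_s)_{s\ge0}$ and $(\lambda_n)_{n\ge0}$ be sequences of pairwise distinct points of $\PP$, called the grids. Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be sequences in $\PP$, with repetitions allowed, such that no $a_k$ is an $x_s$ and no $b_k$ is a $\lambda_n$.

\paragraph{Dual pairs.}
A \emph{dual pair} consists of rational functions $R_n(x)$ and $R^*_s(\lambda)$, with $R_0=R_0^*=1$, whose pole divisors are exactly $a_1+\dots+a_n$ and $b_1+\dots+b_s$, and which satisfy
\begin{equation}\label{eq:duality}
 R_n(x_s)=R^*_s(\lambda_n),\quad n,s\ge0.
\end{equation}
Polynomials correspond to poles at infinity.

\paragraph{The two recurrences.}
The sequence $(R_n)$ is \emph{regular} if consecutive members have no common zero and, for every $n\ge1$,
\begin{equation}\label{eq:rec}
 \ell^+_n(x)R_{n+1}(x)+\ell^0_n(x)R_n(x)+\ell^-_n(x)R_{n-1}(x)=0,
\end{equation}
where the $\ell_n^\varepsilon$ are polynomials of degree at most one, not all zero. For the numerators this is the $R_{II}$ recurrence of \cite{IM}, or a confluent form of it. Regularity of $(R_s^*)$ is defined in the same way, and the pair is regular if both sequences are.

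By \eqref{eq:duality}, the recurrence for $(R^*_s)$ is the difference equation
\begin{equation}\label{eq:diff}
 \sum_{\varepsilon=-1}^{1}\bigl(A_\varepsilon(s)-\lambda_nB_\varepsilon(s)\bigr)R_n(x_{s+\varepsilon})=0 .
\end{equation}
Conversely, suppose that \eqref{eq:diff} holds for $s\ge0$, has no term in $x_{-1}$ at $s=0$, and can be solved for $R_n(x_{s+1})$. Then $R_n(x_s)/R_n(x_0)$ is rational in $\lambda_n$, of degree at most $s$. Thus duality expresses a boundary condition.

The problem is to classify the regular dual pairs. All the definitions are invariant under fractional linear changes of $x$ and of $\lambda$. We therefore assume that the four sequences of nodes are finite.

Section~\ref{sec:results} states the classification. Section~\ref{sec:grid} constructs the curve. Sections~\ref{sec:vwp} and~\ref{sec:confluent} treat the very-well-poised and confluent cases. Section~\ref{sec:remarks} shows that both recurrences are needed.

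\section{The classification}\label{sec:results}

\subsection{Newton bases and duality}
Put
$$
 \omega_k(x)=\prod_{j=0}^{k-1}\frac{x-x_j}{x-a_{j+1}},\qquad
 \omega^*_k(\lambda)=\prod_{j=0}^{k-1}\frac{\lambda-\lambda_j}{\lambda-b_{j+1}} .
$$
The function $R_n$ is a combination of $\omega_0,\dots,\omega_n$ with nonzero last coefficient, and similarly for $R_s^*$. Hence \eqref{eq:duality} gives two factorizations of the matrix $(R_n(x_s))$ into invertible lower and upper triangular matrices. Such factorizations differ by a diagonal matrix. So there are constants $c_k\ne0$ with
\begin{equation}\label{eq:newton}
 R_n(x)=\sum_{k=0}^nc_k\,\omega^*_k(\lambda_n)\,\omega_k(x),\qquad
 R^*_s(\lambda)=\sum_{k=0}^sc_k\,\omega^*_k(\lambda)\,\omega_k(x_s).
\end{equation}
A dual pair is thus determined by five sequences: $x_k,a_k,\lambda_k,b_k,c_k$.

\subsection{Theta functions}
The bracket $[z]$ denotes Weierstrass' function $\sigma(z)$, or $\sin z$, or $z$. Its zeros form a group $\Lambda$. Write $[p\pm z]=[p+z][p-z]$. Let $\Theta_r(p)$ be the span of the products $\prod_{i=1}^r[t+s_i]$ with $\sum s_i=p$, as functions of $t$. It has dimension $r$. When the bracket is $\sigma$, each of its elements is a multiple of one such product.

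A \emph{coordinate} is a ratio $\xi$ of two independent elements of $\Theta_2(0)$. It is an even function of degree two, and
\begin{equation}\label{eq:coordinate}
 \frac{\xi(z)-\xi(p)}{\xi(z)-\xi(p')}=\mathrm{const}\cdot\frac{[p\pm z]}{[p'\pm z]} .
\end{equation}
Given $h$ of infinite order in $\C/\Lambda$, and parameters with $u+\alpha=v+\beta=t_0$, put
$$
 \Omega_k(z)=\prod_{j=0}^{k-1}\frac{[u+jh\pm z]}{[\alpha+(j+1)h\pm z]},\qquad
 \Omega^*_k(w)=\prod_{j=0}^{k-1}\frac{[v+jh\pm w]}{[\beta+(j+1)h\pm w]} .
$$
The ratio of consecutive terms extends these definitions to $k<0$. If $t_1+t_2+t_3+2u+2v=3t_0+2h$, the balanced very-well-poised series is
\begin{equation}\label{eq:V}
 V(z,w)=\sum_{k\ge0}\frac{[t_0+2kh]}{[t_0]}\,\Omega_k(z)\,\Omega^*_k(w)
 \prod_{i=0}^3\prod_{j=0}^{k-1}\frac{[t_i+jh]}{[t_0+h-t_i+jh]} .
\end{equation}
It terminates when $w=v+nh$ or $z=u+sh$. For the three brackets, $V(z,v+nh)$ is the ${}_{12}V_{11}$ of \cite{SZ1}, the ${}_{10}\phi_9$ of \cite{Ra,Wi}, and the ${}_9F_8$ of \cite{Wi}.

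\subsection{The theorems}
The first theorem uses only one recurrence.

\begin{theorem}\label{thm:grid}
Suppose that $(R^*_s)$ is regular in a dual pair. There is a reduced symmetric curve $\Gamma\subset\PP\times\PP$ of bidegree $(2,2)$ such that, for all large $s$, its points above $x_s$ are $(x_s,x_{s-1})$ and $(x_s,x_{s+1})$. Either $(a_k)$ takes finitely many values, or $(a_k,a_{k+1})\in\Gamma$ for all large $k$.
\end{theorem}

For a regular pair, let $\Gamma^*$ be the corresponding curve for $(\lambda_n)$.

\begin{theorem}\label{thm:main}
Consider a regular dual pair.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\Gamma$ and $\Gamma^*$ are irreducible and that $(a_k)$ and $(b_k)$ both take infinitely many values. Then there are a bracket, coordinates $\xi,\xi^*$, and parameters $h,u,\alpha,v,\beta$ as above such that, for all large $k$,
\begin{equation}\label{eq:nodes}
 \begin{aligned}
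 x_k&=\xi(u+kh),& a_k&=\xi(\alpha+kh),\\
 \lambda_k&=\xi^*(v+kh),& b_k&=\xi^*(\beta+kh).
 \end{aligned}
\end{equation}
For all large $k$, the $k$th term of \eqref{eq:newton} at $x=\xi(z)$, $\lambda=\xi^*(w)$ is
$$G(x)\,G^*(\lambda)\,C_k\,\Omega_k(z)\,\Omega_k^*(w).$$
Here $G,G^*$ are fixed rational functions and, for some nonzero $f\in\Theta_4(2u+2v-2h)$,
\begin{equation}\label{eq:ratio}
 \frac{C_{k+1}}{C_k}=\frac{[t_0+2(k+1)h]}{[t_0+2kh]}\cdot\frac{f(-t_0-kh)}{f((k+1)h)} .
\end{equation}
\item If $\Gamma$ or $\Gamma^*$ is smooth, then case \textup{(i)} holds with the bracket $\sigma$. The last factor in \eqref{eq:ratio} is then
$$
 \prod_{i=1}^4\frac{[t_i+kh]}{[t_0+h-t_i+kh]},\qquad\text{where}\quad
 \sum_{i=1}^4t_i+2u+2v=4t_0+2h .
$$
\item If both curves are singular, put $T=j$ or $T=q^j$, for a suitable fixed $q$ that is not a root of unity. On each residue class $k=4j+r$, the five sequences $x_k,a_k,\lambda_k,b_k,c_k/c_{k-1}$ are eventually rational functions of $T$. Hence, apart from a fixed number of terms, \eqref{eq:newton} is a sum of four ordinary or four basic hypergeometric series.
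\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:SZ}
In case \textup{(ii)}, suppose that none of the numbers
\begin{equation}\label{eq:nonresonant}
 2u,\qquad t_i+t_j-t_0,\qquad t_i+t_j-2\alpha\qquad(1\le i,j\le4)
\end{equation}
lies in $\Lambda+h\Z$. Then the $t_i$ can be chosen so that $t_4=t_0+mh$ for an integer $m$. There are a rational function $G_1$ and constants $\kappa_n$ such that
$$
 R_n(\xi(z))=\kappa_n\,G_1(\xi(z))\,V(z,v+nh)
$$
for all large $n$. Here $V$ is formed with the parameters $u+mh$, $v+mh$, $t_0+2mh$ and $t_i+mh$, $1\le i\le3$.

Conversely, for each bracket, and for parameters outside a countable union of proper analytic subsets, $V(z,v+nh)$ and $V(u+sh,w)$ form a regular dual pair.
\end{theorem}

\paragraph{An exchange of two nodes.}
The threshold cannot be removed. Take a generic pair \eqref{eq:V}, exchange $x_0$ and $x_1$, and divide $R_n$ by $R_n(x_1)$. The new dual sequence is $1$, $1/R_1^*$, $R_2^*/R_1^*$, $R_3^*/R_1^*,\dots$. The only new recurrence needed is one among $R^*_0,R^*_2,R^*_3$. It exists because the six functions $R_j^*,\lambda R_j^*$, $j=0,2,3$, lie in a space of dimension five. The new pair is regular, but \eqref{eq:nodes} fails at its first indices.

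\section{Proof of the grid theorem}\label{sec:grid}

In this section $(R_s^*)$ is regular, and nothing further is assumed about $(R_n)$.

\subsection{Three-point relations}
Let $y_1,y_2,y_3$ belong to a field containing $\C$, none being a pole $a_k$. A \emph{relation} on this triple is a nonzero vector $(A_i,B_i)_{i=1}^3$ such that
$$
 \sum_i(A_i-\lambda_nB_i)R_n(y_i)=0,\quad n\ge0 .
$$
Write $\op Ag=\sum A_ig(y_i)$ and $\op Bg=\sum B_ig(y_i)$. Fix $b_0$ outside the grid $(\lambda_n)$, and put $d_k=c_k/(b_k-\lambda_k)$ and $d_{-1}=0$.

\begin{lemma}\label{lem:relations}
\begin{enumerate}[label=(\roman*)]
\item A nonzero vector is a relation if and only if
\begin{equation}\label{eq:two-term}
 d_k(\op A-\lambda_k\op B)\omega_k=d_{k-1}(\op A-b_{k-1}\op B)\omega_{k-1},\quad k\ge0 .
\end{equation}
\item Suppose that $(x_i,x_j,x_l)$, with $i>j>l\ge1$, carries a relation. Then all three terms are nonzero, $i=j+1$, and the linear polynomial attached to $x_i$ vanishes at $b_i$. The relation is unique up to a factor.
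\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $e_k(\lambda)=(\lambda-b_k)\omega_k^*(\lambda)$, so that $e_{k+1}(\lambda)=(\lambda-\lambda_k)\omega_k^*(\lambda)$. Linear interpolation at $\lambda_k$ and $b_k$ gives
\begin{equation}\label{eq:interpolation}
 c_k\omega_k^*(\lambda)(\op A-\lambda\op B)\omega_k
 =d_ke_{k+1}(\lambda)(\op A-b_k\op B)\omega_k-d_ke_k(\lambda)(\op A-\lambda_k\op B)\omega_k .
\end{equation}
Sum over $k\le n$ at $\lambda=\lambda_n$. The matrix $(e_k(\lambda_n))$ is triangular with nonzero diagonal, so \eqref{eq:two-term} follows, and conversely.

(ii) By \eqref{eq:duality}, the relation is an identity $\ell_iR_i^*+\ell_jR_j^*+\ell_lR_l^*=0$ with linear coefficients. A relation with two terms would make some quotient $R_p^*/R_{p'}^*$, with $p>p'\ge1$, have degree at most one. If $p\ge p'+2$, the poles exclude this. If $p=p'+1$, the quotient vanishes at all $p\ge2$ zeros of $R^*_p$. So all three terms are nonzero.

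Comparison of poles shows that $\ell_i$ vanishes on the divisor $b_{j+1}+\dots+b_i$. Hence $i=j+1$ and $\ell_i(b_i)=0$. Two independent relations would have a nonzero combination with $\ell_i=0$, which is impossible.
\end{proof}

\subsection{A bound for the degrees}
Let $Z$ be a positive-dimensional irreducible component of the Zariski closure of the triples $(x_{s-1},x_s,x_{s+1})$. These triples are dense in $Z$. Its coordinates $y_1,y_2,y_3$ are therefore nonconstant and pairwise distinct.

Existence of a relation is the vanishing of the $6\times6$ minors of a linear system. So $Z$ carries a relation over $\C(Z)$, and so does each point of $Z$ whose coordinates lie on the grid. Specialization and Lemma~\ref{lem:relations}(ii) show that the relation over $\C(Z)$ is unique up to a factor and has three nonzero terms.

\begin{lemma}\label{lem:bound}
The variety $Z$ is a curve. The degrees of the functions $\omega_k(y_i)/\omega_k(y_j)$ on $Z$ are bounded independently of $k$.
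\end{lemma}

\begin{proof}
Put $\gamma_k=d_{k-1}/d_k$. For $k\ge2$, equation \eqref{eq:two-term} says that the entries of the vector $r_k=(E_{k,i}\,\omega_{k-1}(y_i))_i$ have sum zero, where
$$
 E_{k,i}=(A_i-\lambda_kB_i)\frac{y_i-x_{k-1}}{y_i-a_k}-\gamma_k(A_i-b_{k-1}B_i).
$$

\emph{Step 1: $E_{k,i}$ and $E_{k+1,i}$ are not both zero.}
Suppose that they are. The first equation makes $A_i/B_i$ a fractional linear function of $y_i$, with value $\lambda_k$ at $y_i=a_k$. Clear the denominator in the second equation and put $y_i=a_k$. This gives
$$
 (\lambda_k-\lambda_{k+1})(a_k-x_k)=\gamma_{k+1}(\lambda_k-b_k)(a_k-a_{k+1}).
$$
By the definition of $\gamma_{k+1}$, this says that
$$
 c_k(\lambda_{k+1}-b_{k+1})(x-a_{k+1})+c_{k+1}(\lambda_{k+1}-\lambda_k)(x-x_k)
$$
vanishes at $x=a_k$. Now multiply \eqref{eq:newton}, with $n=k+1$, by $\prod_{j\le k+1}(x-a_j)$. The last two terms together contain the displayed factor, and all other terms contain $x-a_k$. The numerator of $R_{k+1}$ therefore vanishes at $a_k$. This contradicts the assumption on its pole divisor.

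\emph{Step 2: heights.}
Fix a projective embedding of the normalization of $Z$. For a nonzero vector $t$ over $\C(Z)$, use the usual height
$$
 H(t)=\sum_P\deg P\cdot\max_i(-\operatorname{ord}_Pt_i),
$$
where $P$ runs over prime divisors. It depends only on the line spanned by $t$. Constants have height zero, and fixed rational operations preserve boundedness of heights. Thus the nonzero vectors $E_k=(E_{k,i})_i$ have bounded height. For $t_k=(\omega_k(y_i))_i$, the differences $H(t_{k+1})-H(t_k)$ are also bounded.

If $r_j$ and $r_{j'}$ are independent and $|j-j'|\le2$, then $t_j$ is orthogonal to two independent vectors of bounded height. In that case $H(t_j)$ is bounded by a fixed constant.

Now fix $k\ge2$. By the last remark and Step~1, we may assume that $r_k$ and $r_{k+1}$ span a line. Let $j\ge2$ be least such that $r_j,\dots,r_{k+1}$ span this line. One of $r_j,r_{j+1}$ is nonzero. If $j>2$, it is independent of $r_{j-1}$, so $H(t_j)$ is bounded. The same is trivially true if $j=2$. Hence the line has bounded height.

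By Step~1, a vector spanning the line has no zero entry. Choose $l\in\{k,k+1\}$ with $r_l\ne0$. Dividing $r_l$ entrywise by $E_l$ bounds $H(t_{l-1})$, and hence $H(t_k)$.

\emph{Step 3: dimension.}
The zero divisors of $\omega_k(y_i)/\omega_k(y_j)$ now have bounded degree. Suppose that $y_i$ and $y_j$ are algebraically independent. For every $s<k$, some component of $\{y_i=x_s\}$ has $y_j$ nonconstant, and the quotient vanishes along it. This gives $k$ distinct prime divisors, a contradiction for large $k$. So $Z$ is a curve.
\end{proof}

\subsection{The biquadratic curve}
Let $\Gamma$ be the union of the positive-dimensional components of the closure of the pairs $(x_s,x_{s+1})$ and $(x_{s+1},x_s)$. Each component is the image of one of the finitely many curves $Z$. So $\Gamma$ is a symmetric curve. It contains neither the diagonal nor a horizontal or vertical line.

Put $S_k=\{x_0,\dots,x_{k-1}\}$. Counting the zeros in Lemma~\ref{lem:bound} gives a constant $B$ such that
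\begin{equation}\label{eq:cut}
 \#\{(y,y')\in\Gamma:\ y\in S_k,\ y'\notin S_k\}\le B\quad\text{for all }k .
\end{equation}
In particular, only finitely many points of $\Gamma$ have exactly one coordinate on the grid.

\begin{lemma}\label{lem:curve}
The curve $\Gamma$ has bidegree $(2,2)$.
\end{lemma}

\begin{proof}
We first show that, for each $g\ge2$, only finitely many points $(x_j,x_{j+g})$ lie on $\Gamma$.

Take the closure of the tuples of $4g+6$ consecutive grid points and their reversals. Its positive-dimensional components are curves, and the central pair of coordinates maps their union onto $\Gamma$. Remove the finitely many points at which two coordinates coincide, one coordinate is $x_0$, or two adjacent coordinates lie one on the grid and one off it.

Apart from finitely many exceptions, a point $(x_j,x_J)\in\Gamma$ with $J=j+g$ is then the centre of a tuple of distinct grid points in which every three adjacent entries carry a relation. Replace these points by their indices. By Lemma~\ref{lem:relations}(ii), among any three adjacent indices the two largest are consecutive integers.

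The index before $j$ and the index after $J$ must therefore be $J-1$ and $J+1$, in some order. Read the tuple outwards towards $J-1$. From the moment $J-1$ is read, let $\mu$ be the larger of the two most recent indices. Initially $\mu$ is $J$ or $J-1$, and $\mu+1$ occurs elsewhere in the tuple.

The next index cannot exceed $\mu$, because it would have to equal $\mu+1$. Hence the three most recent indices include $\mu-1$. It follows that at each step $\mu$ stays fixed or decreases by one, and that it cannot stay fixed twice in succession. The value $\mu+1$ always occurs already in the tuple. Within $2g$ steps we reach $\mu=j$. By then the original $j$ is no longer one of the two most recent indices. So $j$ occurs twice, a contradiction.

Suppose now that $\Gamma$ has degree at least three over the first factor. For every large $i$ there is then a point $(x_i,x_{i'})\in\Gamma$ with $|i-i'|\ge2$. By the first part, $|i-i'|\to\infty$. Fix $g>2B$ and take $k$ large. For each $i$ with $k-g\le i<k$, either $i'\ge k$ or $i'<k-g$. This contradicts \eqref{eq:cut}, applied at $k$ and, by symmetry, at $k-g$.

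The degree is at least two, since $(x_s,x_{s\pm1})\in\Gamma$ for large $s$. Symmetry gives the bidegree.
\end{proof}

Let $W$ be the normalization of $\Gamma$. It has one or two components. Let $x:W\to\PP$ be the first projection, and let $\iota$ exchange its two sheets. Let $\kappa$ be the involution that exchanges the coordinates of $\Gamma$, and put $\tau=\iota\kappa$. Then $\iota\tau\iota=\tau^{-1}$, and there are points $z_s=\tau^sz_0$ such that $x_s=x(z_s)$ for all large $s$.

The automorphism $\tau^2$ has infinite order on each component. If $\Gamma$ is smooth, $W$ is an elliptic curve and $\tau$ is a translation without periodic points. Otherwise every component is rational, and there are finitely many periodic points.

The triple $(x\circ\tau^{-1},x,x\circ\tau)$ carries a relation with coefficients $A_-,A_0,A_+$ and $B_-,B_0,B_+$, rational on $W$. From now on $\op A$ and $\op B$ denote the corresponding difference operators. Put $\varphi=A_+/B_+$. Uniqueness and Lemma~\ref{lem:relations}(ii) give
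\begin{equation}\label{eq:phi}
 A_-/B_-=\varphi\circ\iota,\qquad b_{s+1}=\varphi(z_s)\quad\text{for large }s.
\end{equation}

\subsection{The poles}

\begin{lemma}\label{lem:poles}
If $\Gamma$ is smooth, $(a_k)$ takes infinitely many values. Whenever $(a_k)$ takes infinitely many values, there is a nonperiodic point $p\in W$ such that, for all large $k$,
$$
 a_k=x(\tau^kp),\qquad\lambda_k=\varphi(\iota\tau^{k+1}p).
$$
\end{lemma}

\begin{proof}
Let $m_k(z)$ be the pole order of $R_k\circ x$ at $z$. It is also the pole order of $\omega_k\circ x$. By Lemma~\ref{lem:bound},
\begin{equation}\label{eq:variation}
 \sum_{z\in W}|m_k(\tau z)-m_k(z)|\quad\text{is bounded in }k.
\end{equation}
Thus $m_k(z)$ is bounded at every nonperiodic point, which proves the first assertion. Moreover, the poles lie in finitely many orbits.

Suppose that there are infinitely many poles. After applying $\iota$ if necessary, some nonperiodic orbit contains poles $\tau^jp$ with $j$ arbitrarily large. Let $j_n$ be the largest $j$ such that $m_n(\tau^jp)>0$.

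For large $n$, consider the relation for $R_n$ at the point $\tau^{j_n+1}p$. Its coefficients are regular there, and $A_-,B_-$ do not both vanish. Only the backward term can have a pole. Hence $A_--\lambda_nB_-$ vanishes at this point. Since $\lambda_n\ne\lambda_{n+1}$, we have $j_{n+1}>j_n$. Therefore $a_n=x(\tau^{j_n}p)$ for all large $n$.

A point skipped between $\tau^{j_n}p$ and $\tau^{j_{n+1}}p$, with $n$ large, never becomes a pole. By \eqref{eq:variation}, there are only finitely many skips. Relabel the orbit so that $j_n=n$ eventually, and use \eqref{eq:phi}.
\end{proof}

Lemmas~\ref{lem:curve} and~\ref{lem:poles} prove Theorem~\ref{thm:grid}.

\section{The very-well-poised case}\label{sec:vwp}

From now on the pair is regular. The objects attached to the grid $(\lambda_n)$ carry an asterisk.

\subsection{Identification of the two curves}

\begin{lemma}\label{lem:uniformize}
Under the hypotheses of Theorem~\ref{thm:main}\textup{(i)}, formulas \eqref{eq:nodes} hold for large $k$, and
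$$
 \varphi(z)=\xi^*(z-\delta),\qquad v=\alpha+\delta+h,\qquad\beta=u-\delta-h
$$
for some $\delta$. If one of the two curves is smooth, those hypotheses hold and the bracket is $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $W$ is irreducible and $(a_k)$ takes infinitely many values. By Lemma~\ref{lem:poles}, the map $z\mapsto(\varphi(z),\varphi(\tau^{-1}z))$ takes the value $(\lambda_n,\lambda_{n+1})$ for every large $n$. It therefore lifts to a nonconstant map $\psi:W\to W^*$ with
$$
 \psi\tau^{-1}=\tau^*\psi,\qquad\varphi=x^*\circ\psi .
$$

If $W$ is elliptic, the image component cannot be rational. Otherwise the preimage of a fixed point of $\tau^*$ would be a finite $\tau$-invariant set. So $\Gamma^*$ is smooth as well, and Lemma~\ref{lem:poles} applies on both sides.

Under the hypotheses of (i) we also have $\psi^*:W^*\to W$, and $\psi^*\psi$ commutes with $\tau$. A nonconstant map commuting with $\tau$ has degree one. On an elliptic curve, its linear part fixes a nontorsion point and is therefore the identity. On $\PP$, the equations $g(qt)=qg(t)$ and $g(t+1)=g(t)+1$ have only linear rational solutions. Thus $\psi$ is an isomorphism.

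Identify $W$, with its fixed points removed, with $\C/\Lambda$, so that $\tau z=z+h$ and $\iota z=-z$. Then $x$ is a coordinate $\xi$. The involution induced by $\iota^*$ also reverses $\tau$, so it is $z\mapsto2\delta-z$ for some $\delta$. Hence $\varphi(z)=\xi^*(z-\delta)$ for a coordinate $\xi^*$. Put $z_0=u$ and $p=\alpha$. Equation \eqref{eq:phi} and Lemma~\ref{lem:poles} give the remaining formulas.
\end{proof}

In particular $u+\alpha=v+\beta$, which is the well-poisedness condition. Since nodes and poles are disjoint, $u-\alpha$ and $v-\beta$ do not lie in $\Lambda+h\Z$.

\subsection{The difference operator}
By \eqref{eq:coordinate}, for large $k$ the functions $\omega_k$ and $\omega_k^*$ are constant multiples of $G\Omega_k$ and $G^*\Omega_k^*$, with $G,G^*$ fixed rational functions. This defines $C_k$.

Put $\lambda=\xi^*(w)$ and multiply $(\op A-\lambda\op B)G$ by the denominator of $\xi^*(w)$. By \eqref{eq:phi}, the resulting operator has the form
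\begin{equation}\label{eq:D}
 \op D_wy(z)=\frac{p_+(z)}{g(z)}[z-\delta\pm w]\,y(z+h)
 +\frac{p_-(z)}{g(-z)}[z+\delta\pm w]\,y(z-h)+M(z,w)\,y(z).
\end{equation}
Here $p_\pm$ are nonzero meromorphic functions, $M(z,\cdot)\in\Theta_2(0)$, and we have inserted the factor
$$
 g(z)=\frac{[u-h-z][\alpha+h+z]}{[u+z][\alpha-z]} .
$$
Write $U=u+t$ and $X=\alpha+t$, and define
\begin{equation}\label{eq:N}
\begin{aligned}
 N(z,t)={}&M(z,v+t)[U-h\pm z]\\
 &-p_+(z)[X+2\delta+h-z][U+z][X-z][U-h+z]\\
 &-p_-(z)[X+2\delta+h+z][U-z][X+z][U-h-z].
\end{aligned}
\end{equation}
Also put $v_k=v+kh$, $\beta_k=\beta+kh$ and $\eta_k=\Omega_k(z)/[\alpha+(k+1)h\pm z]$.

\begin{lemma}\label{lem:action}
For generic $z$, the map $(p_+,p_-,M)\mapsto N(z,\cdot)$ is a linear isomorphism onto $\Theta_4(2u+2v-2h)$, and
\begin{equation}\label{eq:p}
 p_\pm(z)=-\frac{N(z,\pm z-u+h)}{[v-\beta][\alpha-u+h][\pm2z][\pm2z+h]},
\end{equation}
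with the same sign throughout. Whenever $[t_0+2kh]\ne0$,
\begin{equation}\label{eq:action}
 \op D_w\Omega_k=\frac{[w\pm\beta_k]\,N(z,kh)\,\eta_{k-1}-[w\pm v_k]\,N(z,-t_0-kh)\,\eta_k}{[t_0+2kh][v-\beta]} .
\end{equation}
\end{lemma}

\begin{proof}
Each line of \eqref{eq:N} lies in the stated space, because $\alpha+\delta=v-h$. Evaluation at $U-h=z$ and at $U-h=-z$ gives \eqref{eq:p}. So the map is injective between spaces of dimension four.

With $t=kh$, the products telescope:
\begin{equation}\label{eq:shift}
 \frac{\Omega_k(z+h)}{\Omega_k(z)}=g(z)\frac{[U+z][X-z]}{[U-h-z][X+h+z]} .
\end{equation}
The backward quotient is obtained by $z\mapsto-z$. At $w=v_k=X+\delta+h$, the factors $[z-\delta\pm w]$ and $[z+\delta\pm w]$ cancel the denominators $[X+h+z]$ and $[X+h-z]$. This gives
$$
 \op D_{v_k}\Omega_k=\frac{N(z,kh)\,\Omega_k}{[U-h\pm z]}=N(z,kh)\,\eta_{k-1}.
$$
The substitution $t\mapsto-t_0-t$ sends $U,X,v+t$ to $-X,-U,-\beta-t$. It leaves the right side of \eqref{eq:shift} unchanged, and $\op D_w$ is even in $w$. Hence
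$$
 \op D_{\beta_k}\Omega_k=\frac{N(z,-t_0-kh)\,\Omega_k}{[X+h\pm z]}=N(z,-t_0-kh)\,\eta_k .
$$
Interpolation in $\Theta_2(0)$ at $w=v_k$ and $w=\beta_k$ gives \eqref{eq:action}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Formula \eqref{eq:action} is the interpolation \eqref{eq:interpolation} in the new normalization. Since $\Omega^*_k(w)[w\pm v_k]=\Omega_{k+1}^*(w)[w\pm\beta_{k+1}]$, equation \eqref{eq:two-term} becomes
\begin{equation}\label{eq:C}
 \frac{C_{k+1}\,N(z,(k+1)h)}{[t_0+2(k+1)h]}=\frac{C_k\,N(z,-t_0-kh)}{[t_0+2kh]}
\end{equation}
for all large $k$. Fix a generic $z$ and put $f=N(z,\cdot)$. This function is nonzero because $p_+\ne0$. It vanishes at only finitely many of the points in \eqref{eq:C}, and \eqref{eq:ratio} follows.

For the bracket $\sigma$, write $f$ as a multiple of $\prod_{i=1}^4[t+t_0-t_i]$. The sum condition defining $\Theta_4(2u+2v-2h)$ is the balancing condition in (ii).
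\end{proof}

\subsection{The initial terms}

\begin{proof}[Proof of Theorem~\ref{thm:SZ}]
By \eqref{eq:C} and \eqref{eq:ratio},
$$
 N(z,t+h)f(-t_0-t)=N(z,-t_0-t)f(t+h)
$$
for infinitely many $t$ modulo $\Lambda$, and hence for all $t$. By \eqref{eq:nonresonant}, the functions $f(-t_0-t)$ and $f(t+h)$ have no common zero. So $N(z,\cdot)$ is a multiple of $f$. After multiplying $\op D_w$ by a function of $z$, we may assume that $N(z,t)=f(t)$.

Fix $K$ large, and put $U=u+Kh$ and $X=\alpha+Kh$. For generic $\lambda=\xi^*(w)$, consider
$$
 Y(z)=\sum_{k<K}c_k\,\omega_k^*(\lambda)\,\frac{\omega_k(\xi(z))}{\omega_K(\xi(z))} .
$$
As a function of $x$, it has simple poles exactly at $x_0,\dots,x_{K-1}$, because $R_j^*(\lambda)\ne0$. Let $\Pi\subset\C/\Lambda$ be the preimage of these points, so that $\Pi=-\Pi$. Summing \eqref{eq:interpolation} over $k<K$ and using \eqref{eq:two-term} leaves a single term:
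\begin{equation}\label{eq:head}
 \Omega_K^{-1}\op D_w(\Omega_KY)=\frac{\mathrm{const}}{[U-h\pm z]} .
\end{equation}
By \eqref{eq:p} and \eqref{eq:shift}, the coefficient of $Y(z+h)$ is a constant multiple of
$$
 \frac{f(z-u+h)\,[z-\delta\pm w]\,[U+z][X-z]}{[2z][2z+h]\,[U-h-z][X+h+z]} .
$$
The coefficient of $Y(z-h)$ is obtained by $z\mapsto-z$. By \eqref{eq:N}, a pole of $M$ that does not depend on $w$ satisfies $2z\equiv0$ or $\pm h$ modulo $\Lambda$.

Let $O$ be an orbit of $z\mapsto z+h$ that meets $\Pi$, and let $y$ be its first point in $\Pi$. At $z=y-h$, the function $Y(z+h)$ has a pole, while $Y(z)$ and $Y(z-h)$ do not. So either the displayed coefficient vanishes at $y-h$, or another coefficient or the right side of \eqref{eq:head} has a pole there.

If $2(y-h)\equiv0$ or $\pm h$, then $-y$ is an earlier point of $O\cap\Pi$, which is impossible. The points $X+h$, $X+2h$ and $U$ lie above $a_{K+1}$, $a_{K+2}$ and $x_K$, so they are not in $\Pi$. The remaining possibilities are
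$$
 y=t_i-\alpha\quad(1\le i\le4),\qquad\text{or}\qquad y\in\{-U+h,\,-U+2h\}.
$$
The same applies to $-O$. By \eqref{eq:nonresonant}, the first points of $O$ and $-O$ are of different kinds. Hence $\Pi$ lies in the orbits of $u$ and $-u$, and
$$
 \Pi\subset\{\pm(u+jh):m_0\le j<K\},\qquad t_i-\alpha\equiv u+m_0h,
$$
for some $i$ and some integer $m_0$. Thus $f(m_0h)=0$. Let $m$ be the largest integer with $f(mh)=0$. Renumber the $t_i$ and adjust them by periods so that $t_4=t_0+mh$. Now \eqref{eq:nonresonant} shows that none of $t_0,\dots,t_4$ lies in $\Lambda+h\Z$.

The quotients $\Omega_j/\Omega_K$, $m_0\le j\le K$, span the rational functions of $x$ with at most simple poles at the points $\xi(u+jh)$, $m_0\le j<K$. So for large $n$ we have
$$
 R_n/G=\sum_{j=m_0}^ny_j\Omega_j,\qquad\op D_{v_n}(R_n/G)=0 .
$$
The $\eta_j$ are linearly independent, and $f(-t_0-jh)\ne0$ for every integer $j$. Hence \eqref{eq:action} determines $y_j$ from $y_{j+1}$. It gives $y_j=0$ for $j<m$. For $j\ge m$, it gives the term ratio of \eqref{eq:V} with the shifted parameters. This proves the first assertion, with $G_1=G\Omega_m$.

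For the converse, put $t_4=t_0$ and $f(t)=\prod_{i=1}^4[t+t_0-t_i]$, so that $f(0)=0$. Lemma~\ref{lem:action} gives an operator \eqref{eq:D} with $N=f$. By \eqref{eq:action}, it annihilates each terminating series \eqref{eq:V}. Evaluation at $z=u+sh$ gives the recurrence for $R_s^*=V(u+sh,w)$.

Consider the residue of $R_s^*$ at $b_k$, for $k\le s$. It is not identically zero in the parameters, since for $t_1=-kh$ the series stops at its $k$th term. Next, a common zero of $R_s^*$ and $R^*_{s+1}$ cannot propagate down to $R_0^*=1$. It therefore forces some $R_j^*$ to vanish at the zero $\xi^*(u+\delta+jh)$ of the backward coefficient. This does not hold identically either, since $V=1$ for $t_1=0$. The symmetry of \eqref{eq:V} gives the same statements for $R_n$.
\end{proof}

\section{The confluent case}\label{sec:confluent}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Each component of $W$ is rational. In suitable coordinates, $\tau^2$ acts either by $t\mapsto q^{\pm1}t$ on all components or by translations on all components. Put $T=q^j$ or $T=j$ accordingly. Call a sequence \emph{rational} if, on each class $k=4j+r$, it is eventually a rational function of $T$.

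The sequences $x_k=x(z_k)$ and $b_{k+1}=\varphi(z_k)$ are rational. If $(a_k)$ takes infinitely many values, it is rational by Lemma~\ref{lem:poles}. Otherwise use the dual formula $a_{k+1}=\varphi^*(z_k^*)$. It shows that $a_k$ is eventually constant on each parity class.

\emph{The shifts of the Newton basis.}
We claim that, on each class,
$$F_k(z)=\omega_k(x(\tau z))/\omega_k(x(z))$$
is eventually a rational function of $(z,T)$.

The contribution of the grid to its divisor telescopes to a fixed divisor plus $\iota z_k-z_{k-1}$. The contribution of the poles telescopes in the same way if they take infinitely many values. Otherwise that contribution is affine in $j$ and bounded by Lemma~\ref{lem:bound}, hence constant. So the divisor of $F_k$ depends rationally on $T$.

It remains to find one value on each component. If $\kappa$ preserves the component, let $z_*$ be a fixed point of $\kappa$. If not, $\tau$ preserves the component and $x$ is a coordinate on it; let $z_*$ be a fixed point of $\tau$. In both cases $x(\tau z_*)=x(z_*)$, and
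$$
 F_k(z_*)=\theta^{\nu_k},\qquad\theta^2\in\{1,q,q^{-1}\},
$$
where $\theta$ is fixed and $\nu_k$ is the order of $\omega_k$ at $x(z_*)$. For large $k$, the difference $\nu_{k+4}-\nu_k$ is a fixed even integer. So $F_k(z_*)$ is rational, which proves the claim.

\emph{The remaining sequences.}
Put $\zeta_k=(\op A-b_k\op B)\omega_k$, a function on $W$. Equation \eqref{eq:two-term} reads
\begin{equation}\label{eq:linear}
 \op A\omega_k=\lambda_k\,\op B\omega_k+\gamma_k\,\zeta_{k-1}.
\end{equation}
After division by $\omega_{k-1}(x)$, the three functions here are rational in $(z,T)$.

The functions $\op B\omega_k$ and $\zeta_{k-1}$ are linearly independent for all large $k$. Indeed, dependence makes $\zeta_k$ and $\zeta_{k-1}$ dependent. By \eqref{eq:two-term}, the operator $\op A-\lambda_0\op B$ maps the span of $\omega_0,\dots,\omega_k$ into the span of $\zeta_0,\dots,\zeta_k$. Infinitely many dependences would therefore give it an infinite-dimensional kernel. But an element of this kernel satisfies \eqref{eq:diff}, with $n=0$, for all large $s$. It is thus determined by two of its values.

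Evaluate \eqref{eq:linear} at two suitable points of $W$ and apply Cramer's rule. This shows that $\lambda_k$ and $\gamma_k$ are rational. So is
$$
 \frac{c_k}{c_{k-1}}=\frac{b_k-\lambda_k}{\gamma_k(b_{k-1}-\lambda_{k-1})}.
$$
Consequently the quotient of the terms of index $k+4$ and $k$ in \eqref{eq:newton} is eventually a rational function of $T$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For polynomials, the difference equation alone leads to the Askey--Wilson class \cite{VZ}. For rational functions it determines the grid, by Theorem~\ref{thm:grid}, but it does not imply the recurrence \eqref{eq:rec}.

To see this, take the bracket $\sigma$ and $N=f$ in \eqref{eq:action}. The right side then depends only on $F(t)=[w\pm(\beta+t)]f(t)$. These products span $\Theta_6(2u+2t_0-2h)$. So for every $F$ in this space there is a three-term operator, depending linearly on $F$, that sends $\Omega_k$ to
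$$
 \frac{F(kh)\,\eta_{k-1}-F(-t_0-kh)\,\eta_k}{[t_0+2kh]} .
$$
Take $F=F_1-\lambda F_2$ with $F_1(0)=F_2(0)=0$, and define $\lambda_n$ by $F(-t_0-nh)=0$. The terminating solutions form a dual pair satisfying \eqref{eq:diff}. For generic $F_1,F_2$, the conditions on poles and common zeros hold, because they hold in the special case \eqref{eq:V}. However, $\varphi$ now has degree five. By Lemma~\ref{lem:uniformize}, the recurrence \eqref{eq:rec} must fail.

Three questions remain open here. The first is the classification of finite dual pairs, to which the Zariski closure argument does not apply. The second is whether every confluent solution is, beyond a fixed index, a limit of \eqref{eq:V}. The third is the elliptic form of Krall's problem, in which \eqref{eq:diff} has arbitrary order.

\begin{thebibliography}{99}
\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.
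\bibitem{Bo} S. Bochner, \"Uber Sturm-Liouvillesche Polynomsysteme, \emph{Math. Z.} 29 (1929), 730--736.
\bibitem{BR} F. J. van de Bult and E. M. Rains, Limits of elliptic hypergeometric biorthogonal functions, \emph{J. Approx. Theory} 193 (2015), 128--163.
\bibitem{Ca} K. Castillo, Polynomial eigenfunctions and recurrences of fixed length, arXiv:2611.16547.
\bibitem{CS} K. Castillo and B. Shapiro, The solution of the Bochner--Krall problem, arXiv:2611.11742.
\bibitem{FT} I. B. Frenkel and V. G. Turaev, Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions, in \emph{The Arnold--Gelfand Mathematical Seminars}, Birkh\"auser, 1997, 171--204.
\bibitem{GH} F. A. Gr\"unbaum and L. Haine, The $q$-version of a theorem of Bochner, \emph{J. Comput. Appl. Math.} 68 (1996), 103--114.
\bibitem{IM} M. E. H. Ismail and D. R. Masson, Generalized orthogonality and continued fractions, \emph{J. Approx. Theory} 83 (1995), 1--40.
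\bibitem{Kr} H. L. Krall, Certain differential equations for Tchebycheff polynomials, \emph{Duke Math. J.} 4 (1938), 705--718.
\bibitem{Le} D. A. Leonard, Orthogonal polynomials, duality and association schemes, \emph{SIAM J. Math. Anal.} 13 (1982), 656--663.
\bibitem{Ra} M. Rahman, An integral representation of a ${}_{10}\phi_9$ and continuous bi-orthogonal ${}_{10}\phi_9$ rational functions, \emph{Canad. J. Math.} 38 (1986), 605--618.
\bibitem{Rains} E. M. Rains, $BC_n$-symmetric abelian functions, \emph{Duke Math. J.} 135 (2006), 99--180.
\bibitem{Ro} H. Rosengren, An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic), \emph{Ramanujan J.} 13 (2007), 131--166.
\bibitem{SZ1} V. P. Spiridonov and A. S. Zhedanov, Spectral transformation chains and some new biorthogonal rational functions, \emph{Comm. Math. Phys.} 210 (2000), 49--83.
\bibitem{SZ2} V. P. Spiridonov and A. S. Zhedanov, Generalized eigenvalue problem and a new family of rational functions biorthogonal on elliptic grids, in \emph{Special Functions 2000}, Kluwer, 2001, 365--388.
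\bibitem{SZ3} V. P. Spiridonov and A. S. Zhedanov, Elliptic grids, rational functions, and the Pad\'e interpolation, \emph{Ramanujan J.} 13 (2007), 285--310.
\bibitem{Te} P. Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, \emph{Linear Algebra Appl.} 330 (2001), 149--203.
\bibitem{VZ} L. Vinet and A. Zhedanov, Generalized Bochner theorem: characterization of the Askey--Wilson polynomials, \emph{J. Comput. Appl. Math.} 211 (2008), 45--56.
\bibitem{Wi} J. A. Wilson, Orthogonal functions from Gram determinants, \emph{SIAM J. Math. Anal.} 22 (1991), 1147--1155.
\bibitem{Zh} A. Zhedanov, Biorthogonal rational functions and the generalized eigenvalue problem, \emph{J. Approx. Theory} 101 (1999), 303--329.
\end{thebibliography}
\end{document}
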